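\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\thesection.\Alph{subsection}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\W}{\mathsf{W}}
\newcommand{\V}{\mathsf{V}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}^n_\varepsilon}
\newcommand{\R}{\mathcal{R}^n_\varepsilon}
\newcommand{\I}{\mathcal{I}}
\newcommand{\BSC}{\mathrm{BSC}}
\newcommand{\BEC}{\mathrm{BEC}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
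\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\artanh}{artanh}

\title{A Necessary and Sufficient Condition\\ for the Alignment of Polarized Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A polar code designed for one channel can be reused on another if the sets of reliable inputs are \emph{aligned}, meaning that the first set lies inside the second. Renes, Sutter and Hassani gave a sufficient condition for alignment that is checked on a finite level of the polarization tree. Their condition is not necessary: for some pairs of binary symmetric channels it fails on every level.

We give a weaker sufficient condition, which compares Bhattacharyya parameters with minimum mean square errors, and we prove its converse. Two binary-input discrete memoryless channels are aligned if and only if, for every $\delta>0$, the condition holds on some level once a fraction $\delta$ of the outputs of the worse channel is erased. Level $O(\frac1\delta\log\frac1\delta)$ suffices, and this order is optimal for every channel other than an erasure channel. The proof rests on a sharp threshold that holds uniformly over all synthesized channels. We also show that alignment up to $o(n)$ inputs forces exact alignment at every blocklength $n$, and that no finite list of continuous channel parameters decides alignment exactly. As applications, we classify all pairs that contain an erasure channel and characterize, up to arbitrarily small dephasing, the Pauli channels on which quantum polar codes need preshared entanglement.
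\end{abstract}

\section{Introduction}

The polar transform \cite{arikan} turns $n=2^k$ uses of a binary-input discrete memoryless channel $\W$ into $n$ synthesized channels $\W_b$, one for each $b\in\{0,1\}^k$. For large $n$ almost all of them are nearly perfect or nearly useless, and a polar code is specified by the set $\mathcal D(\W)$ of the nearly perfect ones. The symmetric capacity determines the size of this set but not its members. The sets of two channels are called \emph{aligned} when $\mathcal D(\V)\subseteq\mathcal D(\W)$. The code for $\V$ then also works on $\W$ under successive cancellation decoding. The simplest polar schemes for wiretap and broadcast channels rely on inclusions of the same kind.

Alignment is known for channels ordered by degradation \cite{korada}, by the symmetric convex order \cite{alsan}, or by the less noisy order \cite{sw,sr}. Renes, Sutter and Hassani \cite{rsh} went beyond these orders. For each level $k$ of the polarization tree they gave $2^k$ inequalities that imply alignment. Their proof uses a quantum uncertainty relation, and they noted that they knew no classical proof. The underlying channel duality was later sharpened in \cite{renes}.

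In the other direction, Hassani, Korada and Urbanke \cite{hku} gave bounds that converge to the density of $\mathcal D(\V)\cap\mathcal D(\W)$. A positive fraction of misaligned inputs is therefore visible on some finite level. These bounds are averages over the tree, so in general they cannot distinguish a small fraction from none. To our knowledge, no converse was known for any condition that certifies alignment on a finite level.

The same gap appears for quantum polar codes \cite{rdr}, where misalignment has to be paid for with preshared entanglement. Sufficient conditions for and against this need were given in \cite{rsh}, without a proof that they meet.

\medskip\noindent\textbf{Contributions.}
Let $Z$ denote the Bhattacharyya parameter and $M$ the minimum mean square error (MMSE) of a uniform $\pm1$ input. We study the condition
\begin{equation}\label{eq:C}
Z(\W_b)\le M(\V_b)\qquad\text{for all }b\in\{0,1\}^k.\tag{$\mathrm C_k$}
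\end{equation}
It follows from the condition of \cite{rsh} and still implies alignment, by a short classical argument (Theorem~\ref{thm:suff}). Our main result is its converse (Theorems~\ref{thm:gap} and~\ref{thm:main}). If $\W$ and $\V$ are aligned, even only up to $o(n)$ inputs, then \eqref{eq:C} holds after a fraction $O(\log k/k)$ of the outputs of $\V$ is erased. This order is optimal unless $\V$ is equivalent to an erasure channel, in which case nothing needs to be erased. Some such slack is unavoidable for any criterion based on finitely many continuous parameters of each channel (Proposition~\ref{prop:nofinite}).

The main tool is a sharp threshold for the MMSE of \emph{every} synthesized channel (Proposition~\ref{prop:sharp}). For erasure channels, such a threshold follows from the Friedgut--Kalai theorem on monotone Boolean functions \cite{fk}; see also \cite{or}. For other channels the estimator is real valued and that theorem does not apply. Our proof borrows three ideas. Reeves and Pfister \cite{rp} analyzed the MMSE through the variance and the influences of the estimator. The entropy argument is that of Falik and Samorodnitsky \cite{fs}. Bounding $L^1$ influences by symmetry and the size of a small witness goes back to Benjamini, Kalai and Schramm \cite{bks}. The entropy argument handles trees with few variable nodes or with very small error. We cover the remaining trees by proving a strict gain in the Efron--Stein inequality at check nodes.

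\medskip\noindent\textbf{Structure.}
Section~\ref{sec:prelim} recalls earlier conditions and the behaviour of $Z$ and $M$ under polarization. Section~\ref{sec:main} proves the main results. Section~\ref{sec:app} applies them to the erasure, binary symmetric and broadcast examples of \cite{rsh}, and Section~\ref{sec:quantum} to quantum polar codes. Section~\ref{sec:concl} lists what remains open.

\medskip\noindent\textbf{Notation.}
A \emph{channel} has a uniform input in $\{\pm1\}$ and a finite output alphabet. It need not be symmetric. We write $\BSC(\alpha)$, with $\alpha\le\frac12$, and $\BEC(\beta)$ for the binary symmetric and erasure channels. The channel $\W^\delta$ is $\W$ followed by an erasure with probability $\delta$, and $\W^\delta_b$ means $(\W^\delta)_b$. For binary strings, $bd$ is the concatenation, $\bar b$ is the complement, and $1^m$ consists of $m$ ones. For a random variable $g\ge0$ we put $\Ent(g)=\E[g\ln g]-\E g\,\ln\E g$.

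\section{Preliminaries}\label{sec:prelim}

Send $U_1U_2$ and $U_2$ through two copies of $\W$, with outputs $Y_1$ and $Y_2$. Then $\W_0$ is the channel $U_1\to(Y_1,Y_2)$ and $\W_1$ is the channel $U_2\to(Y_1,Y_2,U_1)$. Recursively, $\W_{b0}=(\W_b)_0$ and $\W_{b1}=(\W_b)_1$. With $Z(\W)=\sum_y\sqrt{\W(y|1)\W(y|{-1})}$ and $n=2^k$, the polarized sets are
\[
\D(\W)=\{b\in\{0,1\}^k:Z(\W_b)\le\varepsilon\},\qquad
\R(\W)=\{b\in\{0,1\}^k:Z(\W_b)\ge1-\varepsilon\}.
\]

\begin{definition}[Alignment]
We write $\W\succeq\V$ if $Z(\W_b)\le Z(\V_b)$ for every string $b$. Equivalently, $\D(\V)\subseteq\D(\W)$ and $\R(\W)\subseteq\R(\V)$ for every $n$ and every $\varepsilon\in(0,1)$.
\end{definition}

Theorem~\ref{thm:main} will show that allowing $o(n)$ exceptions gives the same relation. We quote two earlier results for use in comparisons and examples.

\begin{proposition}[Less noisy channels \cite{sw,sr}]\label{prop:ln}
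Let $\W:X\to Y$ and $\V:X\to Y'$ be symmetric. Suppose $\W$ is less noisy than $\V$, that is, $I(U;Y)\ge I(U;Y')$ for every joint law of $(U,X)$. Then $|\D(\V)\setminus\D(\W)|=o(n)$ for each $\varepsilon\in(0,1)$.
\end{proposition}

\begin{theorem}[{Level $k$ condition of \cite[Thm.~III.10]{rsh}}]\label{thm:rsh}
Let $\V^{\mathsf c}$ be the quantum counterpart of $\V$ defined in \cite{rsh}, and let $F$ be the fidelity of the two output states. If $Z(\W_b)+F((\V^{\mathsf c})_{\bar b})\le1$ for all $b\in\{0,1\}^k$, then $\R(\W)\subseteq\R(\V)$.
\end{theorem}

We need only one fact about the counterpart. Let $\Delta(\V)=\frac12\sum_y|\V(y|1)-\V(y|{-1})|$. The proof of \cite[Prop.~III.6]{rsh} shows that $F((\V^{\mathsf c})_{\bar b})\ge\Delta(\V_b)$, and equality holds for symmetric channels \cite{renes}. The hypothesis of Theorem~\ref{thm:rsh} thus implies
\begin{equation}\label{eq:rsh}
Z(\W_b)\le1-\Delta(\V_b)\qquad\text{for all }b\in\{0,1\}^k.
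\end{equation}

\subsection{Soft bits and tree channels}

The description in this subsection is standard \cite[Chap.~4]{ru}. The \emph{soft bit} of a channel $X\to Y$ is $T=X\,\E[X|Y]\in(-1,1]$. Given $|T|=t>0$, it equals $\pm t$ with probability $(1\pm t)/2$. We call any finitely valued variable with this property a soft bit. It satisfies $\E T=\E T^2$, and
\[
Z=\E\sqrt{1-T^2},\qquad \Delta=\E|T|,\qquad \eta:=\E T^2,\qquad M:=\E(X-\E[X|Y])^2=1-\eta .
\]
Jensen's inequality and $|T|\le1$ give
\begin{equation}\label{eq:basic}
1-\Delta\le M\le Z\le\sqrt M\le1-\eta/2 .
\end{equation}
A channel is of \emph{erasure type} if $|T|\in\{0,1\}$ almost surely, which happens exactly when $M=Z$. The soft bit of $\W^\delta$ is that of $\W$, replaced by $0$ with probability $\delta$. Degrading $\W$ degrades each $\W_b$, so it cannot decrease $Z(\W_b)$ or $M(\W_b)$.

Put $s\circledast t=(s+t)/(1+st)$. If $T,T'$ are independent copies of the soft bit of $\W$, then by Bayes' rule $\W_0$ has soft bit $TT'$ and $\W_1$ has soft bit $T\circledast T'$. Hence $\W_b$ has soft bit $f_b(T_1,\dots,T_n)$, where the $T_i$ are independent copies of $T$ and
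\[
f_\emptyset(t)=t,\qquad f_{b0}(t',t'')=f_b(t')f_b(t''),\qquad f_{b1}(t',t'')=f_b(t')\circledast f_b(t'').
\]

The function $f_b$ is also the optimal estimator on a binary tree. Label the root with a uniform $U\in\{\pm1\}$. A node of type $b1$ (a variable node) passes its label to both of its children, which have type $b$. A node of type $b0$ (a check node) gives them a uniformly random pair of labels whose product is its own label. Let $X_1,\dots,X_n$ be the leaf labels. Put $Y_i=X_iT_i$, where the $T_i$ are soft bits that are independent of each other and of the labels, but need not have the same law. Induction with Bayes' rule gives
\begin{equation}\label{eq:tree}
\E[U|Y]=f_b(Y_1,\dots,Y_n)=Uf_b(T_1,\dots,T_n).
\end{equation}
Setting $T_i=0$ erases $Y_i$, and setting $T_i=1$ reveals $X_i$.

\subsection{Bhattacharyya parameter and mean square error}

Let $e_d(x)$ be the erasure probability of $\BEC(x)_d$. It is a composition of the increasing maps $e_0(x)=2x-x^2$ and $e_1(x)=x^2$. Fix $\varepsilon\in(0,1)$. As the length of $d$ grows, the fraction of strings with $e_d(x)\ge1-\varepsilon$ tends to $x$, and the fraction with $e_d(x)\le\varepsilon$ tends to $1-x$ \cite{arikan}. The next lemma collects known extremal properties of the BEC and the BSC \cite{arikan,hku,roozbehani}.

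\begin{lemma}[Erasure bounds]\label{lem:rec}
Write $Z,M,\eta$ for the parameters of $\W$. Then
\[
Z(\W_0)\le2Z-Z^2,\quad Z(\W_1)=Z^2,\quad \eta(\W_0)=\eta^2,\quad M(\W_1)\ge M^2,\quad \eta(\W_1)\ge\frac{2\eta}{1+\eta}.
\]
Consequently, for every string $d$,
\begin{equation}\label{eq:sandwich}
e_d(M)\le M(\W_d)\le Z(\W_d)\le e_d(Z).
\end{equation}
\end{lemma}
\begin{proof}
The first two relations are in \cite{arikan}, and the third is immediate. Given $|T|=s$ and $|T'|=t$, the mean of $1-T\circledast T'$ is $(1-s^2)(1-t^2)/(1-s^2t^2)$, read as $0$ if $s=t=1$. This is at least $(1-s^2)(1-t^2)$, which gives the fourth. The linear estimator $(Y_1+Y_2)/(1+\eta)$ has mean square error $(1-\eta)/(1+\eta)$, which gives the fifth. Induction yields \eqref{eq:sandwich}.
\end{proof}

Suppose $Z>0$. Put $H=\artanh T\in(-\infty,\infty]$ and define $\nu_\W(h)=e^{-h}\Prob[H=h]/Z$ for real $h$. The soft bit property says that $\nu_\W$ is symmetric. Pairing $h$ with $-h$ gives, for every even function $g$,
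\begin{equation}\label{eq:tilt}
Z\int g\,d\nu_\W=\E[g(H)\sech H;\,H<\infty].
\end{equation}
Since $\sech H=\sqrt{1-T^2}$, the measure $\nu_\W$ has total mass one and $M=Z\int\sech\,d\nu_\W$. The operation $\circledast$ adds the values of $H$, so $\nu_{\W_1}=\nu_\W*\nu_\W$.

\begin{lemma}[Ratio of the two parameters]\label{lem:ratio}
Let $Z(\W)>0$ and put $\rho=Z/M$. Then $\rho(\W_0)\le\rho(\W)$ and $\rho(\W_1)\le20\ln(4/Z(\W))$. In particular, every channel satisfies
\begin{equation}\label{eq:limit}
\lim_{m\to\infty}M(\W_{1^m})^{2^{-m}}=Z(\W).
\end{equation}
\end{lemma}
\begin{proof}
We have $\rho(\W_0)\le\frac{Z(2-Z)}{M(2-M)}\le\frac ZM$. For the second bound put $L=\ln(4/Z)>1$. By \eqref{eq:tilt}, $\int\cosh\,d\nu_\W\le1/Z$, so Markov's inequality gives $\nu_\W([-L,L])\ge\frac12$. Split $[-L,L]$ into at most $3L$ intervals of length at most one. By Cauchy--Schwarz, two independent samples of $\nu_\W$ fall into the same interval with probability at least $1/(12L)$. Their sum has the same law as their difference. Hence $1/\rho(\W_1)\ge\sech(1)/(12L)\ge1/(20L)$. Applying this to $\W_{1^{m-1}}$ gives \eqref{eq:limit}, which is trivial when $Z(\W)=0$.
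\end{proof}

\section{Characterization of Alignment}\label{sec:main}

We first derive one condition for alignment and one for nonalignment from the preceding lemmas. We then prove the sharp threshold and use it to show that the two conditions meet.

\subsection{Sufficient conditions for alignment and nonalignment}

\begin{theorem}[Alignment from level $k$]\label{thm:suff}
If $Z(\W_b)\le M(\V_b)$, then $Z(\W_{bd})\le M(\V_{bd})$ for every string $d$. If $(\W,\V)$ satisfies \eqref{eq:C} for some $k$, then $\W\succeq\V$.
\end{theorem}
\begin{proof}
By \eqref{eq:sandwich}, $Z(\W_{bd})\le e_d(Z(\W_b))\le e_d(M(\V_b))\le M(\V_{bd})$. Since $M\le Z$, condition \eqref{eq:C} gives $Z(\W_a)\le Z(\V_a)$ for all strings $a$ of length at least $k$. For shorter $a$, use $Z(\W_{a1^k})=Z(\W_a)^{2^k}$.
\end{proof}

\begin{remark}[Relation to the earlier condition]
By \eqref{eq:basic}, condition \eqref{eq:rsh} implies \eqref{eq:C}. So Theorem~\ref{thm:suff} contains Theorem~\ref{thm:rsh}, and its proof is classical.
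\end{remark}

\begin{theorem}[Nonalignment from one synthesized channel]\label{thm:non}
If $Z(\W_b)>Z(\V_b)$ or $M(\W_b)>M(\V_b)$ for some string $b$, then $|\R(\W)\cap\D(\V)|=\Omega(n)$ for every $\varepsilon\in(0,1)$.
\end{theorem}
\begin{proof}
We first find a string $a$ with $M(\W_a)>Z(\V_a)$. In the first case, \eqref{eq:limit} shows that $a=b1^m$ works for large $m$. In the second case take $a=b0^m$, since for large $m$
\[
1-Z(\V_a)\ge\tfrac12\eta(\V_b)^{2^m}>\eta(\W_b)^{2^m}=1-M(\W_a).
\]
By \eqref{eq:sandwich} and polarization of the BEC, a fraction at least $M(\W_a)-o(1)$ of the descendants of $a$ lies in $\R(\W)$. Likewise a fraction at least $1-Z(\V_a)-o(1)$ lies in $\D(\V)$. The intersection therefore contains a fraction at least $M(\W_a)-Z(\V_a)-o(1)$ of them.
\end{proof}

\subsection{A sharp threshold for every synthesized channel}

\begin{proposition}[Sharp threshold]\label{prop:sharp}
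Let $0<M(\W)<1$. There is $c>0$, depending only on $\W$, such that for all $k$, all $b\in\{0,1\}^k$ and all $\delta\in[0,\frac12]$,
\[
\frac{d}{d\delta}\ln\frac{M(\W_b^\delta)}{1-M(\W_b^\delta)}\ \ge\ c\,\max\Big\{k,\ \log_2\frac1{M(\W_b^\delta)}\Big\}.
\]
\end{proposition}

Throughout this subsection, $T_1,\dots,T_n$ are independent copies of the soft bit of $\W^\delta$. We write $Z_j,M_j,\eta_j$ for the parameters of $\W^\delta_{b_1\cdots b_j}$, where $0\le j\le k$. They all lie in $(0,1)$ by \eqref{eq:basic} and \eqref{eq:sandwich}. Put $u_j=\ln(1/\eta_j)$, and let $m$ be the number of ones in $b$. For $g:(-1,1]^n\to\mathbb R$ define
\[
\nabla_ig=g-g|_{t_i=0},\qquad \I(g)=\sum_{i=1}^n\E(\nabla_ig)^2 .
\]

Because $f_b$ is a soft bit, $\Var f_b=\eta_kM_k$. We also have
\begin{equation}\label{eq:russo}
(1-\delta)\frac{dM_k}{d\delta}=\I(f_b).
\end{equation}
To see this, let $\mu(S)$ be the MMSE of $U$ in the tree when $S$ is the set of leaves that survive the added erasures. Then $M_k=\E\mu(S)$, and its derivative is $\sum_i\E[\mu(S\setminus\{i\})-\mu(S\cup\{i\})]$. By orthogonality, each difference is the mean square distance between the two conditional expectations of $U$. By \eqref{eq:tree}, the $i$th term thus equals $\E[(\nabla_if_b)^2\mid i\in S]$. Since $\nabla_if_b=0$ when $i\notin S$, this proves \eqref{eq:russo}.

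It therefore suffices to bound
\[
\Lambda:=\I(f_b)/\Var f_b
\]
from below. We prove three bounds and then add them. The first comes from the check nodes.

\begin{lemma}[Gain at check nodes]\label{lem:gain}
We have
\[
\Lambda\ \ge\ \lambda_b:=\prod_{j:\,b_{j+1}=0}\Big(1+\frac{u_j}{u_j+32}\Big).
\]
\end{lemma}
\begin{proof}
Let $\phi_s(t)=t/(1+st)$. We prove by induction on the length of $b$ that
\[
\I(\phi_s\circ f_b)\ge\lambda_b\Var(\phi_s\circ f_b)\qquad\text{for all }s\in(-1,1).
\]
The lemma is the case $s=0$. For the empty string, the claim is an instance of $\E(g(T)-g(0))^2\ge\Var g(T)$.

Assume the claim for $b$ and append one bit. Let $A$ and $B$ be the values of $f_b$ on the two halves of the variables. The new function $g$ is one of
\[
\phi_s(AB)=B\,\phi_{sB}(A),\qquad
\phi_s(A\circledast B)=\frac{B+(1-s'B)\,\phi_{s'}(A)}{1+sB}\quad\text{with }s'=s\circledast B .
\]
For fixed $B$, it is an affine function of some $\phi_r(A)$ with $|r|<1$. (When $B=1$ the second expression is constant.) The same holds with $A$ and $B$ exchanged. Applying the induction hypothesis to each half gives
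\[
\I(g)\ge2\lambda_bJ,\qquad J:=\E\Var(g|B)=\E\Var(g|A).
\]
Moreover $\Var g=J+J_1$, where $J_1=\Var\E[g|A]$. Let $A'$ be an independent copy of $A$ and put $G=g(A,B)-g(A',B)$. Then
\[
2J=\E G^2,\qquad 2J_1=\E\big(\E[G|A,A']\big)^2 .
\]
In particular $J_1\le J$, so $\I(g)\ge\lambda_b\Var g$. This completes the step when the appended bit is $1$.

When the appended bit is $0$,
\[
G=\frac{(A-A')B}{(1+sAB)(1+sA'B)}.
\]
Condition on $\mathcal F=(A,A',|B|)$, and suppose that $A\ne A'$ and $|B|=t\in(0,1)$. Then $G$ takes two values $G_\pm$ of \emph{opposite signs}, with probabilities $(1\pm t)/2$. Both denominators lie between $(1-t)^2$ and $(1+t)^2$. Hence
\[
|G_+|+|G_-|\ge\Big(1+\frac{(1-t)^2}{(1+t)^2}\Big)\max|G_\pm|\ge\frac2{(1+t)^2}\max|G_\pm| ,
\]
and so
\[
\Var(G|\mathcal F)=\frac{1-t^2}4\big(|G_+|+|G_-|\big)^2\ge\frac{1-t}{(1+t)^3}\max G_\pm^2\ge\frac{1-t}{1+7t}\,\E[G^2|\mathcal F].
\]
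Equivalently, $\E[G|\mathcal F]^2\le\psi(|B|)\,\E[G^2|\mathcal F]$ with $\psi(t)=8t/(1+7t)$. This also holds trivially if $A=A'$ or $|B|\in\{0,1\}$.

Averaging over $|B|$ with Cauchy--Schwarz gives $J_1\le\E\psi(|B|)\,J$. The function $\psi$ is concave and increasing, so $\E\psi(|B|)\le\psi(e^{-u/2})$, where $e^{-u}=\E B^2=\eta(\W_b^\delta)$. Therefore $\I(g)\ge\kappa\lambda_b\Var g$ with
\[
\kappa=\frac2{1+\psi(e^{-u/2})}=1+\frac{e^{u/2}-1}{e^{u/2}+15}\ge1+\frac u{u+32}.\qedhere
\]
\end{proof}

For the other bounds we need to know that a single leaf has little influence when $b$ contains few ones.

\begin{lemma}[Influence of one leaf]\label{lem:L1}
For every $i$ we have $\E\big|f_b-f_b|_{t_i=1}\big|\le2^{m-k}M_k$.
\end{lemma}
\begin{proof}
By \eqref{eq:tree}, the left side is $\E\big|\E[U|Y]-\E[U|Y,X_i]\big|$. A centered function $g$ of a $\pm1$ variable $X$ satisfies $\E|g(X)|=|\E[Xg(X)]|$. Applying this conditionally on $Y$ shows that the left side equals $\E|\Cov(U,X_i|Y)|$.

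Fix an output $Y$ for which both values of $U$ have positive probability. We claim that the laws of $(X_1,\dots,X_n)$ given $(Y,U=1)$ and given $(Y,U=-1)$ can be coupled so that they differ in exactly $2^m$ places. To construct the coupling, first sample the labels of the two children of the root under each law. The two pairs differ in both entries at a variable node, and in exactly one entry at a check node. Given these labels and $Y$, the two subtrees are independent, and each depends only on its own root label and outputs. Use a common sample in a subtree whose label agrees, and use induction in a subtree whose label differs. This proves the claim.

Since $\Cov(U,X_i|Y)=\frac12\Var(U|Y)\big(\E[X_i|Y,U=1]-\E[X_i|Y,U=-1]\big)$, we obtain
\[
\sum_i|\Cov(U,X_i|Y)|\le2^m\Var(U|Y).
\]
This is trivially true also when $Y$ determines $U$. Now take expectations. The $2^k$ terms on the left have equal means, because exchanges of sibling subtrees preserve the model and act transitively on the leaves.
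\end{proof}

\begin{lemma}[Entropy bounds]\label{lem:ent}
Let $p_{\min}$ be the smallest positive probability of a value of the soft bit of $\W$, and put $K=16/p_{\min}$. Then
\begin{align}
K\Lambda&\ge\ln(1/M_k),\label{eq:I}\\
K\Lambda&\ge(k-2m-2)\ln2-u_k.\label{eq:II}
\end{align}
\end{lemma}
\begin{proof}
Let $g$ be a function of one variable $T_i$, let $g'$ be an independent copy, and let $\omega$ be the oscillation of $g$ on the support. If $\E g^2>0$, then $\ln x\le x-1$ gives
\[
\Ent(g^2)\le\frac{\Var(g^2)}{\E g^2}=\frac{\E[(g-g')^2(g+g')^2]}{2\,\E g^2}\le2\omega^2 .
\]
Every nonzero value of $T_i$ has probability at least $p_{\min}/2$. With the maximum taken over the support, it follows that
\[
2\omega^2\le8\max_t(g(t)-g(0))^2\le K\,\E(g(T_i)-g(0))^2 .
\]
For independent variables, $\Ent$ is at most the sum of the expected entropies in the single variables \cite[Chap.~4]{blm}. Thus every function $g$ of $n$ variables satisfies
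\begin{equation}\label{eq:lsi}
K\,\I(g)\ge\Ent(g^2)\ge\E g^2\,\ln\frac{\E g^2}{(\E|g|)^2}.
\end{equation}
The second step is Jensen's inequality under the measure with density $g^2/\E g^2$. The right side is read as $0$ if $g=0$ almost surely.

Take $g=1-f_b\ge0$. Then $\E g=\E g^2=M_k$, so $K\I(f_b)\ge M_k\ln(1/M_k)$. Since $\Var f_b\le M_k$, this gives \eqref{eq:I}.

For \eqref{eq:II} we follow \cite{fs}. Let $\E_j$ integrate out the variables with index larger than $j$, and put $\xi_j=\E_jf_b-\E_{j-1}f_b$. Then $\sum_j\E\xi_j^2=\Var f_b$. The function $\nabla_i\E_jf_b$ vanishes for $j<i$ and equals $\E_j\nabla_if_b$ for $j\ge i$. For fixed $i$, the functions $\nabla_i\xi_j$ are therefore orthogonal with sum $\nabla_if_b$. Hence $\sum_j\I(\xi_j)=\I(f_b)$.

Subtracting $f_b|_{t_j=1}$ from $f_b$ does not change $\xi_j$. Lemma~\ref{lem:L1} thus gives $\E|\xi_j|\le2^{m+1-k}M_k$. Summing \eqref{eq:lsi} over $g=\xi_j$ and using the log-sum inequality, we get
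\[
K\Lambda\ge\ln\frac{\Var f_b}{\sum_j(\E|\xi_j|)^2}\ge\ln\frac{\eta_kM_k}{2^{2m+2-k}M_k^2}\ge(k-2m-2)\ln2-u_k.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sharp}]
Let $\Sigma=\sum_{j:\,b_{j+1}=1}M_j$. We first express Lemma~\ref{lem:gain} in terms of $u_k$ and $\Sigma$. Put
\[
v_j=u_0+\sum_{i<j:\ b_{i+1}=0}u_i .
\]
By Lemma~\ref{lem:rec}, $u_{j+1}=2u_j$ if $b_{j+1}=0$. If $b_{j+1}=1$, then $u_{j+1}\le u_j+\ln(1-M_j/2)\le u_j-M_j/2$. It follows that $v_j\ge u_j$ for all $j$ and that $v_k\ge u_k+\Sigma/2$. When $b_{j+1}=0$,
\[
1+\frac{u_j}{u_j+32}\ge1+\frac{u_j}{v_j+32}=\frac{v_{j+1}+32}{v_j+32}.
\]
Otherwise $v_{j+1}=v_j$. The product in Lemma~\ref{lem:gain} therefore telescopes, and
\begin{equation}\label{eq:III}
(u_0+32)\Lambda\ge32+u_k+\Sigma/2 .
\end{equation}

Next, $Z_{j+1}\le2Z_j$ if $b_{j+1}=0$, and $Z_{j+1}=Z_j^2\le\sqrt{M_j}\,Z_j$ if $b_{j+1}=1$. Hence $M_k\le Z_k\le2^k\prod_{j:\,b_{j+1}=1}\sqrt{M_j}$. We have $\frac12\ln(1/x)=4\ln2-\frac12\ln(256x)\ge4\ln2-128x$, so \eqref{eq:I} gives
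\begin{equation}\label{eq:IV}
K\Lambda\ge(4m-k)\ln2-128\,\Sigma .
\end{equation}

Add \eqref{eq:IV}, twice \eqref{eq:II}, and $256$ times \eqref{eq:III}. The terms in $m$ and $\Sigma$ cancel, leaving
\[
\big(3K+256(u_0+32)\big)\Lambda\ge(k-4)\ln2+254\,u_k+8192\ge k\ln2 .
\]
Since $\delta\le\frac12$, we have $u_0\le\ln(2/\eta(\W))$. So $\Lambda\ge ck$ with
\[
c=\frac{\ln2}{3K+256\big(32+\ln(2/\eta(\W))\big)} .
\]
Inequality \eqref{eq:I} also gives $\Lambda\ge c\log_2(1/M_k)$. By \eqref{eq:russo}, the derivative in the proposition is at least $\Lambda$.
\end{proof}

\subsection{Necessary and sufficient condition for alignment}

The next theorem measures how much erasure is needed to close the gap between $M$ and $Z$ on a whole level of the tree. Define
\[
\delta_k(\W)=\min\big\{\delta\in[0,1]:\ Z(\W_b)\le M(\W_b^\delta)\ \text{ for all }b\in\{0,1\}^k\big\}.
\]
The minimum exists by continuity, since $\delta=1$ is admissible. Every larger $\delta$ is admissible too. By Theorem~\ref{thm:suff}, $\delta_k(\W)$ is nonincreasing in $k$.

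\begin{theorem}[Exact order of the gap]\label{thm:gap}
If $\W$ is of erasure type, then $\delta_k(\W)=0$ for all $k$. For every other channel,
\[
\delta_k(\W)=\Theta\Big(\frac{\log k}k\Big)\qquad\text{as }k\to\infty,
\]
with constants depending only on $\W$.
\end{theorem}
\begin{proof}
For a channel of erasure type, $Z(\W)=M(\W)$ and hence $\delta_0(\W)=0$. Otherwise $M(\W)$ and $z:=Z(\W)$ lie in $(0,1)$. Let $k$ be large.

\emph{Upper bound.} Put $\delta=2\ln k/(ck)\le\frac12$, with $c$ from Proposition~\ref{prop:sharp}. Fix $b\in\{0,1\}^k$. Let $a$ be the shortest prefix of $b$ with $Z(\W_a)<2^{-k}$, or $a=b$ if there is none. By Theorem~\ref{thm:suff} it suffices to prove $Z(\W_a)\le M(\W_a^\delta)$.

All proper prefixes of $a$ have $Z\ge2^{-k}$. Lemma~\ref{lem:ratio} therefore gives
\[
\rho(\W_a)\le\max\{\rho(\W),\,20(k+2)\ln2\}\le k^2/2 .
\]
Write $\ell(x)=\ln\frac x{1-x}$. By \eqref{eq:basic}, $1-M\le2(1-Z)$, so
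\begin{equation}\label{eq:logit}
\ell(Z(\W_a))-\ell(M(\W_a))\le\ln(2\rho(\W_a))\le2\ln k .
\end{equation}
Suppose that $M(\W_a^\delta)<Z(\W_a)$. Then either $a$ has length $k$, or $M(\W_a^\sigma)<2^{-k}$ for all $\sigma\in[0,\delta]$. In both cases Proposition~\ref{prop:sharp} shows that $\sigma\mapsto\ell(M(\W_a^\sigma))$ has derivative at least $ck$ on $[0,\delta]$. This function thus increases by at least $2\ln k$. By \eqref{eq:logit} we get $M(\W_a^\delta)\ge Z(\W_a)$, a contradiction.

\emph{Lower bound.} We use a tree shaped like the tribes function of \cite{bl}. Let $N=2^m$ be the smallest power of two with $q:=z^{N/2}\le2^{-k-1}$. Then $N=\Theta(k)$. Put $r=k-m\ge0$ and $b=1^m0^r$.

Let $\zeta=\sqrt{1-T^2}$, where $T$ is the soft bit of $\W_{1^m}$. Then $\E\zeta=z^N$, so $\Prob[\zeta\ge q]\le q$. By \eqref{eq:tilt} and $\sech h\ge e^{-|h|}$,
\[
\E[\zeta;\,\zeta\ge q]\ge z^N\,\nu_\W^{*N}\big(\{h:|h|\le\tfrac N2\ln\tfrac1z\}\big)\ge z^N/2 .
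\]
The last step is the law of large numbers for the symmetric measure $\nu_\W$. Take $2^r$ independent copies $\zeta_i$ of $\zeta$. Keeping only the events on which exactly one of them is at least $q$, we find
\begin{equation}\label{eq:Zlow}
Z(\W_b)=\E\sqrt{1-\textstyle\prod_i(1-\zeta_i^2)}\ge\E\max_i\zeta_i\ge2^r\,\frac{z^N}2\,(1-q)^{2^r}\ge\frac{2^rz^N}4 .
\end{equation}

Now let $\delta\le\frac12$. As $\W$ is not of erasure type, $\nu_\W$ has atoms at $\pm h$ for some $h>0$. Since $\nu_{\W^\delta}\ge\frac z2\nu_\W$, their masses under $\nu_{\W^\delta}$ are bounded below uniformly in $\delta$. Write $Q(\nu)=\sup_x\nu([x,x+h])$. The Kolmogorov--Rogozin inequality \cite{rogozin} states that $Q(\nu^{*N})\le C/\sqrt{N(1-Q(\nu))}$ with an absolute constant $C$. Summing over intervals of length $h$ gives $\int\sech\,d\nu_{\W^\delta}^{*N}\le C'/\sqrt N$, where $C'$ depends only on $\W$. Each check step at most doubles $M$, and $Z(\W^\delta)\le z+\delta$. Hence
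\begin{equation}\label{eq:Mup}
M(\W_b^\delta)\le2^rM(\W_{1^m}^\delta)\le2^r(z+\delta)^N\,C'/\sqrt N .
\end{equation}
For $\delta=\delta_k(\W)$, the bounds \eqref{eq:Zlow} and \eqref{eq:Mup} force $e^{\delta N/z}\ge\sqrt N/(4C')$. Since $N=\Theta(k)$, this gives $\delta=\Omega(\log k/k)$.
\end{proof}

\begin{theorem}[Characterization of alignment]\label{thm:main}
Let $\W$ and $\V$ be channels and let $\varepsilon\in(0,\frac12)$. The following are equivalent.
\begin{enumerate}[(i)]
\item $\W\succeq\V$.
\item $\liminf_{n\to\infty}\frac1n|\R(\W)\cap\D(\V)|=0$.
\item For every $k$ and every $\delta\in[\delta_k(\V),1]$, the pair $(\W,\V^\delta)$ satisfies \eqref{eq:C}.
\item For every $\delta\in(0,1]$, the pair $(\W,\V^\delta)$ satisfies \eqref{eq:C} for some $k$.
\end{enumerate}
In (iv) one can take $k=O(\frac1\delta\log\frac1\delta)$ as $\delta\to0$, with a constant depending only on $\V$. If $\V$ is not of erasure type, this order is necessary for $\W=\V$.
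\end{theorem}
\begin{proof}
Under (i) the intersection in (ii) is empty. Theorem~\ref{thm:non} shows that (ii) implies (i). If (i) holds, $b\in\{0,1\}^k$ and $\delta\ge\delta_k(\V)$, then
\begin{equation}\label{eq:chain}
Z(\W_b)\le Z(\V_b)\le M(\V_b^\delta),
\end{equation}
which is (iii). By Theorem~\ref{thm:gap}, (iii) implies (iv), and both statements about the order of $k$ follow. Finally, (iv) and Theorem~\ref{thm:suff} give $Z(\W_b)\le Z(\V_b^\delta)$ for all $b$ and all $\delta>0$. The right side is a polynomial in $\delta$, so letting $\delta\to0$ gives (i).
\end{proof}

\begin{remark}[Every level gives an answer]
The chain \eqref{eq:chain} involves only level $k$. So for any two channels and any $k$, that level either proves nonalignment through Theorem~\ref{thm:non}, or proves $\W\succeq\V^{\delta_k(\V)}$ through Theorem~\ref{thm:suff}.
\end{remark}

If the alignment survives a little extra noise on the better channel, then neither channel needs to be modified.

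\begin{corollary}[Alignment with a margin is always detected]\label{cor:margin}
If $\W^\delta\succeq\V$ for some $\delta>0$, then $(\W,\V)$ satisfies \eqref{eq:C} for every $k$ with $\delta_k(\W)\le\delta$.
\end{corollary}
\begin{proof}
Theorem~\ref{thm:non} gives $M(\W_b^\delta)\le M(\V_b)$ for all $b$. Hence $Z(\W_b)\le M(\W_b^\delta)\le M(\V_b)$ on level $k$.
\end{proof}

\subsection{No exact criterion with finitely many parameters}

One might hope to remove the slack $\delta$ by using better parameters on some fixed level. This is impossible.

\begin{proposition}\label{prop:nofinite}
Let $\pi$ map channels to $\mathbb R^N$, continuously in the transition probabilities for each fixed output alphabet. Then there are symmetric channels with $\pi(\W)=\pi(\V)$ and $\W\not\succeq\V$. Since $\V\succeq\V$, the values $\pi(\W)$ and $\pi(\V)$ do not determine whether $\W\succeq\V$.
\end{proposition}
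\begin{proof}
We first show that $\W\succeq\V\succeq\W$ forces the two soft bits to have the same law. Let $a_j$ and $a_j'$ be their moments of order $2j$. Both sequences are nonincreasing. Write $1-\sqrt{1-x}=\sum_{j\ge1}\gamma_jx^j$, where $\gamma_j>0$ and $\sum_j\gamma_j=1$. The equalities $Z(\W_{0^r})=Z(\V_{0^r})$ read
\[
\sum_j\gamma_j\,a_j^{2^r}=\sum_j\gamma_j\,(a_j')^{2^r}\qquad\text{for all }r .
\]
Suppose $j$ is the first index at which the moments differ, say $a_j>a_j'$. Then $\gamma_ja_j^{2^r}\le(a_j')^{2^r}$, which fails for large $r$. So all even moments agree, and they determine the law of a soft bit.

Now fix $N+2$ BSCs with distinct crossover probabilities. Consider the channels that choose one of them at random and announce the choice. They form a simplex of dimension $N+1$, and their soft bits have distinct laws. This simplex contains an $N$-sphere, so by the Borsuk--Ulam theorem two distinct members have the same value of $\pi$. At least one of the two relations between them fails.
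\end{proof}

\section{Applications}\label{sec:app}

\subsection{Pairs containing a BEC or a BSC}

\begin{corollary}[Single-letter criteria]\label{cor:single}
For every channel $\W$:
\begin{enumerate}[(i)]
\item $\W\succeq\BEC(\beta)$ if and only if $Z(\W)\le\beta$;
\item $\BEC(\beta)\succeq\W$ if and only if $\beta\le M(\W)$;
\item $\W\succeq\BSC(\alpha)$ if and only if $M(\W)\le4\alpha(1-\alpha)$.
\end{enumerate}
\end{corollary}
\begin{proof}
Necessity is Theorem~\ref{thm:non} for the empty string. Sufficiency in (i) and (ii) is Theorem~\ref{thm:suff} with $k=0$. For (iii), replace $\W$ by the symmetric channel $X\mapsto XT$ with the same soft bit. A symmetric channel is less noisy than the BSC with the same $\eta$ \cite{roozbehani,hs}, and $\BSC(\alpha)$ is a degraded version of that BSC. Now apply Proposition~\ref{prop:ln} and Theorem~\ref{thm:main}.
\end{proof}

Sufficiency in (i) appears in \cite{hku}. In (ii) and (iii) it follows, up to $o(n)$ inputs, from known results on the less noisy order. The corollary shows that none of the three conditions can be relaxed.

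\begin{example}[BSC and BEC]
The channels $\BSC(\alpha)$ and $\BEC(\beta)$ are aligned, in one direction or the other, exactly when
\[
\beta\le4\alpha(1-\alpha)\qquad\text{or}\qquad\beta\ge2\sqrt{\alpha(1-\alpha)}.
\]
For all other $\beta$, each channel has $\Omega(n)$ reliable inputs that are useless for the other. This settles the two regions left undetermined in \cite[Fig.~2]{rsh}.
\end{example}

\begin{example}[The earlier condition is not necessary]
Take $b=0^k$ in \eqref{eq:rsh}. Then
\[
\Delta(\V)^{2^k}=\Delta(\V_b)\le1-Z(\W_b)\le\eta(\W_b)=\eta(\W)^{2^k}.
\]
So Theorem~\ref{thm:rsh} can apply, on any level, only if $\Delta(\V)\le\eta(\W)$. It therefore misses $\W=\BSC(\alpha)$ and $\V=\BSC(\alpha')$ whenever $\alpha<\alpha'<2\alpha(1-\alpha)$. For these pairs $\V$ is a degraded version of $\W^\delta$ for small $\delta>0$. By Corollary~\ref{cor:margin}, they all satisfy \eqref{eq:C} for large $k$.
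\end{example}

\subsection{BSC/BEC broadcast channel}

Superposition coding for this broadcast channel leads to the pair $\bar\W=\BSC(\alpha)\circ\BSC(\gamma)$ and $\bar\V=\BSC(\gamma)^\beta$ \cite[Sec.~IV]{rsh}. Put $a=1-2\alpha$ and $g=1-2\gamma$, and assume both are positive. By the last example, Theorem~\ref{thm:rsh} requires $1-\beta\le a^2g$ on every level. Condition \eqref{eq:C} with $k=0$ reads
\[
1-\beta\le\frac{a^2}{1+\sqrt{1-a^2g^2}} .
\]
For $\gamma\ge\frac14$, level $0$ of the new condition thus already covers more than all levels of the old one.

Higher levels give the exact answer. By monotonicity and continuity there is a $\beta^\star$ such that $\bar\W\succeq\bar\V$ exactly for $\beta\ge\beta^\star$. Let $\beta_k$ be the least $\beta$ for which \eqref{eq:C} holds. Theorems~\ref{thm:suff} and~\ref{thm:main} give
\[
\beta^\star\le\beta_k\le\beta^\star+O(\log k/k).
\]

\section{Entanglement assistance for Pauli channels}\label{sec:quantum}

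Let $\Phi$ be the qubit channel that applies $\sigma_X^u\sigma_Z^v$ for a random pair of bits $(u,v)$, and fix the eigenbasis of $\sigma_Z$ as the amplitude basis. The induced amplitude and phase channels of \cite{rdr} are equivalent to the classical channels
\[
\mathsf A:x\mapsto(-1)^ux,\qquad \mathsf P:x\mapsto((-1)^vx,\,u).
\]
The quantum polar code uses preshared entanglement on the inputs in
\[
\mathcal E^n_\varepsilon(\Phi)=\{b:\ b\in\R(\mathsf A)\text{ and }\bar b\in\R(\mathsf P)\}.
\]
Fix $\varepsilon\in(0,\frac12)$. By \cite[Prop.~V.2]{rsh}, this set is empty for all $n\ge2^k$ if
\begin{equation}\label{eq:Q}
Z(\mathsf A_b)+Z(\mathsf P_{\bar b})\le1\qquad\text{for all }b\in\{0,1\}^k .
\end{equation}
We show that this condition becomes tight as $k$ grows.

\begin{proposition}[Need for entanglement]\label{prop:need}
If $Z(\mathsf A_b)+M(\mathsf P_{\bar b})>1$ or $M(\mathsf A_b)+Z(\mathsf P_{\bar b})>1$ for some string $b$, then $|\mathcal E^n_\varepsilon(\Phi)|=\Omega(n)$.
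\end{proposition}
\begin{proof}
The two cases are symmetric, so assume $Z(\mathsf A_b)>\eta(\mathsf P_{\bar b})$. For $a=b1^m$ with $m$ large, \eqref{eq:limit} gives $M(\mathsf A_a)>\eta(\mathsf P_{\bar b})^{2^m}=1-M(\mathsf P_{\bar a})$. By \eqref{eq:sandwich}, a fraction at least $M(\mathsf A_a)-o(1)$ of the strings $d$ has $ad\in\R(\mathsf A)$. A fraction at least $M(\mathsf P_{\bar a})-o(1)$ has $\bar a\bar d\in\R(\mathsf P)$. The two limiting fractions sum to more than one.
\end{proof}

\begin{corollary}[Converse for Pauli channels]\label{cor:pauli}
Let $\Phi_k$ be $\Phi$ followed by a phase flip with probability $\delta_k(\mathsf P)/2=O(\log k/k)$. If \eqref{eq:Q} fails on level $k$, then $|\mathcal E^n_\varepsilon(\Phi_k)|=\Omega(n)$.
\end{corollary}
\begin{proof}
Put $\delta=\delta_k(\mathsf P)$. The amplitude channel of $\Phi_k$ is still $\mathsf A$. Its phase channel $\mathsf P'$ is a degraded version of $\mathsf P^\delta$: replace an erasure by a uniform sign and an independent sample of $u$. If $b$ violates \eqref{eq:Q}, then
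\[
Z(\mathsf A_b)+M(\mathsf P'_{\bar b})\ge Z(\mathsf A_b)+M(\mathsf P^\delta_{\bar b})\ge Z(\mathsf A_b)+Z(\mathsf P_{\bar b})>1 ,
\]
and Proposition~\ref{prop:need} applies.
\end{proof}

\begin{example}[Depolarizing channel]
Let each nontrivial Pauli error have probability $p/3$, with $p\le\frac34$. According to \cite{rsh}, entanglement is unnecessary for $p\le0.149062$ and becomes necessary by $p=0.187757$. With $q=2p/3$ we have
\[
M(\mathsf A_1)=\frac{1-(1-2q)^2}{1+(1-2q)^2},\qquad
Z(\mathsf P_0)=1-(1-q)^2+\sqrt{(1-q)^4-(1-2q)^4}.
\]
At $p=0.1775$ these exceed $0.2636$ and $0.7371$ respectively, so their sum exceeds one. Increasing $p$ degrades both induced channels. By Proposition~\ref{prop:need}, entanglement is therefore needed for all $p\ge0.1775$.
\end{example}

\section{Conclusion}\label{sec:concl}

Condition \eqref{eq:C} says that an erasure channel fits between $\W_b$ and $\V_b$ at every node of level $k$, in the sense of Corollary~\ref{cor:single}. We have shown that this accounts for every aligned pair of binary-input discrete memoryless channels, up to an erasure probability of order $\log k/k$. This order is exact, and no fixed finite list of continuous parameters removes the slack altogether.

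Two questions remain open. First, reaching precision $\delta$ with \eqref{eq:C} takes $2^{O(\delta^{-1}\log\delta^{-1})}$ inequalities. Our lower bound concerns the depth of this particular test, so it does not exclude a faster algorithm that prunes the tree or uses other comparisons. Second, Corollary~\ref{cor:pauli} relies on the induced channels being classical. Extending it to arbitrary qubit channels would call for a version of Theorem~\ref{thm:gap} with quantum outputs, which we have not proved.

\end{document}
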